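\documentclass[reqno]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\pr}{\mathbf P}
\newcommand{\e}{\mathbf E}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}
\title[A short proof of the local limit theorem]
{A short proof of the local limit theorem for critical branching processes with immigration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a critical branching process with immigration whose offspring law has finite variance and whose immigration law has finite mean. Sharipov, Tarasov and Wachtel have recently proved a local limit theorem for such processes. We derive their theorem from Fourier inversion and one integration by parts. The proof uses no earlier local estimates, covers all initial distributions at once, and does not need the immigration law to be aperiodic.
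\end{abstract}

\maketitle

\section{Introduction, main results and discussion}

Let $\{p_k\}$ and $\{q_k\}$ be probability distributions on $\{0,1,2,\ldots\}$. The branching process with offspring law $\{p_k\}$ and immigration law $\{q_k\}$ is the Markov chain
\begin{equation}\label{eq:def}
Y_{n+1}=\sum_{j=1}^{Y_n}\xi_{n+1,j}+\eta_{n+1},\quad n\ge0,
\end{equation}
where every $\xi_{n,j}$ has law $\{p_k\}$, every $\eta_n$ has law $\{q_k\}$, and all these variables and $Y_0$ are independent. The law of $Y_0$ on $\{0,1,2,\ldots\}$ is arbitrary. Our standing assumptions are
\begin{equation}\label{eq:moments}
\e\xi_{1,1}=1,\qquad
B:=\e\xi_{1,1}(\xi_{1,1}-1)\in(0,\infty),\qquad
\lambda:=\e\eta_1\in(0,\infty).
\end{equation}
We call $\{p_k\}$ aperiodic if $\gcd\{k:p_k>0\}=1$. Since \eqref{eq:moments} forces $p_0>0$, this is the same as having span one.

For processes without immigration, Kesten, Ney and Spitzer \cite{KNS} proved a local limit theorem when $\sum_{k\ge1}p_kk^2\log k<\infty$, and Nagaev and Vakhtel \cite{NV} showed that finite variance is enough. A version for varying environments has been given by Xia and Zhang \cite{XZ}.

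In the presence of immigration, Seneta \cite{Seneta} showed that \eqref{eq:moments} implies the weak convergence of $Y_n/n$ to the Gamma law with density
$$
p(x)=\frac{1}{\Gamma(\gamma)}\frac2B\left(\frac{2x}{B}\right)^{\gamma-1}e^{-2x/B},\quad x>0,
\qquad\text{where }\gamma:=\frac{2\lambda}{B}.
$$
We put $p(x)=0$ for $x\le0$. Mellein \cite{Mellein} obtained the local form of this result, assuming in addition that $\sum_{k\ge1}p_kk^2\log k$ and $\sum_{k\ge1}q_kk\log k$ are finite. Sharipov and Wachtel \cite{ShW} found that without these conditions a ratio of slowly varying terms enters the asymptotics of $\pr(Y_n=k)$ for $k=o(n)$. They conjectured that no correction appears for $k\ge\varepsilon n$. This was confirmed by Sharipov, Tarasov and Wachtel \cite[Theorem~1]{STW}, who proved the following theorem under the further assumption that $\{q_k\}$ is aperiodic.

\begin{theorem}\label{thm:main}
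Suppose that \eqref{eq:moments} holds and that $\{p_k\}$ is aperiodic. For every law of $Y_0$ one can find positive numbers $\varepsilon_n\to0$ with
$$
\lim_{n\to\infty}\ \sup_{k\ge n\varepsilon_n}\bigl|n\pr(Y_n=k)-p(k/n)\bigr|=0.
$$
\end{theorem}

For $\gamma>1$ the restriction on $k$ can be removed. In \cite{STW} this is deduced with the help of the lower deviation results of \cite{ShW}. Here it is a by-product of the proof.

\begin{corollary}\label{cor:main}
If, in addition, $\gamma>1$, then
$$
\lim_{n\to\infty}\ \sup_{k\ge0}\bigl|n\pr(Y_n=k)-p(k/n)\bigr|=0.
$$
\end{corollary}

The purpose of this note is to give a short, self-contained proof of these statements. The proof in \cite{STW} splits the trajectory at a time $n-m$ with $m=o(n)$. For the last $m$ steps it needs a local central limit theorem and local large deviation bounds. These are obtained by truncating the immigration, changing the measure, comparing with a geometric offspring law and using several estimates from \cite{NV} and \cite{ShW}. That route was chosen in order to test a strategy for general Markov chains with asymptotically zero drift. Our argument rests on the product form of the generating function and says nothing about that wider problem.

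Let us describe the argument. The limiting characteristic function decays like $|u|^{-\gamma}$, so it is not integrable when $\gamma\le1$. Its derivative, however, is integrable for every $\gamma>0$. We show that the characteristic function $\varphi_n$ of $Y_n$ behaves in the same way: for every $\theta\in(0,\gamma)$ there are constants $C$ and $K$ such that
\begin{equation}\label{eq:key}
|\varphi_n(t)|+|t\varphi_n'(t)|\le C(n|t|)^{-\theta},\qquad K/n\le|t|\le\pi.
\end{equation}
One integration by parts then removes the tails of the inversion integral, and weak convergence takes care of its central part. To prove \eqref{eq:key} we use that, by criticality, the derivative of the offspring generating function is itself a probability generating function. All the products which occur in $\varphi_n$ and $\varphi_n'$ can therefore be bounded by one telescoping estimate.

Several ingredients have appeared before. Lemma~\ref{lem:iter} below is classical, see \cite{KNS} and \cite[Section~I.9]{AN}, and Lemma~\ref{lem:weak} is Seneta's theorem; we include their short proofs. The derivative of the offspring generating function is familiar as the immigration law of the size-biased process, see \cite{LPP}. Passing to the derivative of a characteristic function is an old device for supercritical processes, see \cite{Athreya}. The bound of order $(l|t|)^{-3/2}$ for the derivative of the $l$-th iterate, which we obtain in \eqref{eq:der}, occurs in the proof of Lemma~9 in \cite{NV}.

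The closest earlier argument is in \cite[Section~3]{ShW}. There, for $Y_0=0$, the bound from \cite{NV} is combined with a power bound for $\varphi_n$ to show that $\int_{-\pi/2}^{\pi/2}|\varphi_n'(t)|\dd t\le C$, and hence that $\pr(Y_n=k)\le C/k$. Inequality \eqref{eq:key} is a pointwise form of that estimate. Our contribution is the observation that this form yields the local limit theorem itself, together with a short derivation that is valid up to $|t|=\pi$ and for every law of $Y_0$.

Section~2 contains the analysis of $\varphi_n$, and Section~3 the proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}. The only fact about branching processes that we take for granted is the almost sure extinction of a nondegenerate critical Galton--Watson process. From now on the assumptions of Theorem~\ref{thm:main} are in force. The constants $C,C_1,C_2,\ldots$ depend only on $\{p_k\}$, $\{q_k\}$ and $\theta$.

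\section{Estimates for the characteristic function of $Y_n$}

Write $f$, $h$ and $g$ for the generating functions of $\xi_{1,1}$, $\eta_1$ and $Y_0$ on the closed disc $D=\{s\in\mathbb C:|s|\le1\}$. Let $f_j$ be the $j$-th iterate of $f$, with $f_0(s)=s$, and set
$$
b:=B/2,\qquad z_j=z_j(t):=f_j(e^{\ii t}).
$$
By \eqref{eq:def}, $\e s^{Y_{n+1}}=h(s)\,\e\bigl[f(s)^{Y_n}\bigr]$. Iterating, we get
\begin{equation}\label{eq:product}
\varphi_n(t):=\e e^{\ii tY_n}=g(z_n)\prod_{j=0}^{n-1}h(z_j).
\end{equation}
If $w$ is a probability generating function with finite mean $\mu$, then $w'$ is continuous on $D$, $|w'|\le\mu$, and
\begin{equation}\label{eq:w}
1-w(s)=(\mu+o(1))(1-s)\quad\text{as }s\to1\text{ in }D.
\end{equation}

\subsection{Iterates of the offspring generating function.}

\begin{lemma}\label{lem:iter}
There are finite numbers $\rho_0,\rho_1,\ldots$ with $\rho_j=o(j)$ such that
$$
\left|\frac1{1-z_j(t)}-\frac{\ii}{t}-bj\right|\le\rho_j
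\quad\text{for all }j\ge0\text{ and }0<|t|\le\pi.
$$
\end{lemma}

\begin{proof}
If $s\in D$ and $f(s)=1$, then $s^k=1$ whenever $p_k>0$, and so $s=1$ by aperiodicity. Hence $z_j\ne1$ for all $j$, and the function
$$
\delta(s):=\frac1{1-f(s)}-\frac1{1-s}=\frac{f(s)-s}{(1-s)(1-f(s))}
$$
is continuous on $D\setminus\{1\}$. Since $f''$ is continuous on $D$, Taylor's formula gives $f(s)-s=(b+o(1))(1-s)^2$ as $s\to1$. Therefore $\delta(s)\to b$ as $s\to1$, and $\delta$ is bounded. By extinction, $|1-z_l|\le2(1-f_l(0))\to0$ as $l\to\infty$, so $\delta(z_l)\to b$ uniformly in $t$. It remains to write
$$
\frac1{1-z_j}-\frac{\ii}{t}-bj
=\left(\frac1{1-e^{\ii t}}-\frac{\ii}{t}\right)+\sum_{l=0}^{j-1}\bigl(\delta(z_l)-b\bigr)
$$
and to note that the first term on the right is bounded on $0<|t|\le\pi$.
\end{proof}

\subsection{Convergence and decay of the characteristic function.}
The characteristic function of the density $p$ is
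$$
\psi(u):=(1-\ii bu)^{-\gamma}.
$$

\begin{lemma}\label{lem:weak}
For every real $u$ one has $\varphi_n(u/n)\to\psi(u)$ as $n\to\infty$.
\end{lemma}

\begin{proof}
We may assume that $u\ne0$. Apply Lemma~\ref{lem:iter} with $t=u/n$. Since $\max_{j\le n}\rho_j=o(n)$ and $|\ii/u+bj/n|\ge1/|u|$, we obtain
$$
n(1-z_j)=\frac1{\ii/u+bj/n}+o(1)\quad\text{uniformly in }0\le j\le n.
$$
In particular, $1-z_j=O(1/n)$ and $g(z_n)\to1$. By \eqref{eq:w} and the convergence of Riemann sums,
$$
\sum_{j=0}^{n-1}\log h(z_j)=-\lambda\sum_{j=0}^{n-1}(1-z_j)+o(1)
\to-\lambda\int_0^1\frac{\mathrm{d}y}{\ii/u+by}=-\gamma\log(1-\ii bu).
$$
The claim now follows from \eqref{eq:product}.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{lem:key}
For every $\theta\in(0,\gamma)$ there are constants $C$ and $K\ge\pi$ such that, for all $n\ge1$, the function $\varphi_n$ is continuously differentiable on $\{K/n\le|t|\le\pi\}$ and satisfies \eqref{eq:key}.
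\end{lemma}

\begin{proof}
For $0<|t|\le\pi$, Lemma~\ref{lem:iter} gives
$$
\left|\frac1{j(1-z_j)}-b\right|\le\frac1{j|t|}+\frac{\rho_j}{j}.
$$
Since $j\ge j|t|/\pi$, it follows that $j(1-z_j)\to1/b$ as the product $j|t|$ tends to infinity. By \eqref{eq:w}, every probability generating function $w$ with finite mean $\mu$ then satisfies
$$
|w(z_j)|=1-\frac{\mu/b+o(1)}{j}\quad\text{as }j|t|\to\infty.
$$
We apply this to $w(s)=s$, to $w=h$ and to $w=f'$. The last choice is allowed because $f'(s)=\sum_{k\ge1}kp_ks^{k-1}$ is a probability generating function with mean $B$. The three values of $\mu/b$ are $2/B$, $\gamma$ and $2$. As $1-\alpha/j\le(j/(j+1))^\alpha$ for all $\alpha>0$, we can choose $K\ge\pi$ such that, whenever $j|t|\ge K$,
\begin{equation}\label{eq:three}
|z_j|\le1-\frac1{Bj},\qquad
|h(z_j)|\le\Bigl(\frac{j}{j+1}\Bigr)^{\theta},\qquad
|f'(z_j)|\le\Bigl(\frac{j}{j+1}\Bigr)^{3/2}.
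\end{equation}

Now let $K/n\le|t|\le\pi$ and put $m:=\lceil K/|t|\rceil$, so that $1\le m\le n$ and $m\le2K/|t|$. In the products below we bound the factors with $j<m$ by $1$ and the remaining factors by \eqref{eq:three}. These bounds telescope. First,
\begin{equation}\label{eq:h}
|\varphi_n(t)|\le\prod_{j<n}|h(z_j)|\le\Bigl(\frac mn\Bigr)^\theta
\quad\text{and}\quad
\prod_{j<n,\ j\ne l}|h(z_j)|\le\Bigl(\frac{2m}n\Bigr)^\theta
\end{equation}
for each $l<n$, because the bound for the omitted factor is at least $2^{-\theta}$. Second, by the chain rule, $|z_l'(t)|=\prod_{j<l}|f'(z_j)|\le1$ for all $l$, and
\begin{equation}\label{eq:der}
|z_l'(t)|\le\Bigl(\frac ml\Bigr)^{3/2}\quad\text{for }l\ge m.
\end{equation}
Consequently,
\begin{equation}\label{eq:sum}
\sum_{l=0}^{n-1}|z_l'(t)|\le m+1+m^{3/2}\int_m^\infty y^{-3/2}\dd y\le4m.
\end{equation}

It remains to treat the factor $g(z_n)$. By \eqref{eq:three}, the point $z_n$ lies in the open unit disc, where $g$ is analytic. In that disc $|g'(s)|\le1/(1-|s|)$, since $kr^{k-1}\le1+r+\dots+r^{k-1}\le1/(1-r)$ for $k\ge1$ and $0\le r<1$. Thus \eqref{eq:three} and \eqref{eq:der} give
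\begin{equation}\label{eq:g}
|g'(z_n)z_n'(t)|\le Bn\Bigl(\frac mn\Bigr)^{3/2}\le Bm.
\end{equation}

All factors in \eqref{eq:product} are therefore continuously differentiable in $t$. By the product rule, the bound $|h'|\le\lambda$, and \eqref{eq:h}, \eqref{eq:sum} and \eqref{eq:g},
$$
|\varphi_n'(t)|
\le\left(|g'(z_n)z_n'(t)|+\lambda\sum_{l=0}^{n-1}|z_l'(t)|\right)\Bigl(\frac{2m}{n}\Bigr)^\theta
\le(B+4\lambda)\,m\Bigl(\frac{2m}{n}\Bigr)^\theta.
$$
Inserting $m\le2K/|t|$ here and in \eqref{eq:h}, we arrive at \eqref{eq:key}.
\end{proof}

\section{Proof of the local limit theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set $\psi_n(u):=\varphi_n(u/n)$ and $x:=k/n>0$. By Fourier inversion,
\begin{equation}\label{eq:inv}
\begin{aligned}
n\pr(Y_n=k)&=\frac1{2\pi}\int_{-\pi n}^{\pi n}e^{-\ii ux}\psi_n(u)\dd u,\\
p(x)&=\lim_{T\to\infty}\frac1{2\pi}\int_{-T}^{T}e^{-\ii ux}\psi(u)\dd u.
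\end{aligned}
\end{equation}
The second formula is Dini's test for Fourier integrals: it holds for any integrable function at any point where that function is differentiable.

Fix $\theta\in(0,\gamma)$, take $K$ from Lemma~\ref{lem:key}, and let $K\le A\le\pi n$. Let either $\chi=\psi_n$ and $T=\pi n$, or $\chi=\psi$ and $T\ge A$. In both cases
\begin{equation}\label{eq:chi}
|\chi(u)|+|u\chi'(u)|\le C_1|u|^{-\theta},\qquad A\le|u|\le T.
\end{equation}
For $\psi_n$ this is Lemma~\ref{lem:key}, and for $\psi$ the left-hand side is at most $(1+\gamma)(b|u|)^{-\gamma}$. Integrating by parts, we get
$$
\left|\int_A^Te^{-\ii ux}\chi(u)\dd u\right|
\le\frac1x\left(|\chi(A)|+|\chi(T)|+\int_A^T|\chi'(u)|\dd u\right)
\le\frac{C_1(2+1/\theta)}{xA^\theta}.
$$
The integral over $[-T,-A]$ obeys the same bound. Subtracting the two formulas in \eqref{eq:inv}, we find that, for every $a>0$,
$$
\Delta_n(a):=\sup_{k\ge an}\bigl|n\pr(Y_n=k)-p(k/n)\bigr|
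\le\frac1{2\pi}\int_{-A}^{A}|\psi_n(u)-\psi(u)|\dd u+\frac{C_2}{aA^\theta}.
$$
By Lemma~\ref{lem:weak} and bounded convergence, the integral tends to zero as $n\to\infty$. Since $A$ can be taken arbitrarily large, $\Delta_n(a)\to0$ for every $a>0$.

Finally, choose $n_1<n_2<\cdots$ such that $\Delta_n(1/r)\le1/r$ for all $n\ge n_r$. Put $\varepsilon_n:=1/r$ for $n_r\le n<n_{r+1}$, and $\varepsilon_n:=1$ for $n<n_1$. Then $\varepsilon_n\to0$ and $\Delta_n(\varepsilon_n)\to0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
For $\gamma>1$ the function $\psi$ is integrable and $p$ is continuous on $\mathbb R$, so \eqref{eq:inv} holds for $k=0$ as well. Take $\theta\in(1,\gamma)$. Integrating the bound on $|\chi|$ in \eqref{eq:chi} directly, we obtain
$$
\sup_{k\ge0}\bigl|n\pr(Y_n=k)-p(k/n)\bigr|
\le\frac1{2\pi}\int_{-A}^{A}|\psi_n(u)-\psi(u)|\dd u+C_3A^{1-\theta}.
$$
It remains to let $n\to\infty$ and then $A\to\infty$.
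\end{proof}

\end{document}
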